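# One strategy for the Constructor–Blocker triangle game with a forbidden even cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yan proved that, for every $k\ge2$, the score $g(n,K_3,C_{2k})$ of the Constructor–Blocker game lies between constant multiples of $\mathrm{ex}(n,\{C_4,C_6,\dots,C_{2k}\})$ and $\mathrm{ex}(n,C_{2k})$. They use different strategies for $k=2$ and for $k\ge3$. We give a short, self-contained proof in which one pairing strategy, on a board fixed in advance, handles every $k$. For $k=2$, the board consists of relabelled copies of the classical polarity graph.

## 1. Introduction

In the Constructor–Blocker game of Patkós, Stojaković and Vizer [9], two players alternately claim free edges of $K_n$. Constructor moves first and must keep her graph $F$-free, while Blocker has no restriction. The game ends when Constructor has no legal move. She maximises, and he minimises, the final number of copies of $H$ in her graph. Its value under optimal play is denoted by $g(n,H,F)$.

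Write $\mathcal C_{\le 2k}=\{C_4,C_6,\dots,C_{2k}\}$. Balogh, Chen and English [1] showed that $g(n,K_3,C_{2k+1})$ is $\Omega(\mathrm{ex}(n,\mathcal C_{\le2k}))$ and $O_k(\mathrm{ex}(n,C_{2k}))$. They also proved $g(n,K_3,C_4)\ge n^{3/2}e^{-O(\sqrt{\log n})}$ and conjectured that the true order is $n^{3/2}$. The main theorem of Wang and Yan [10, Theorem 1.3] settles this conjecture and covers all even cycles. We prove it in the following form.

**Theorem 1.** *There are absolute constants $c>0$ and $n_0$ such that, for all $k\ge2$ and $n\ge n_0$,*
$$c\cdot\mathrm{ex}(n,\mathcal C_{\le2k})\ \le\ g(n,K_3,C_{2k})\ \le\ 2k\cdot \mathrm{ex}(n,C_{2k}).$$
*In particular, $g(n,K_3,C_4)=\Theta(n^{3/2})$.*

**What is new.** Our contribution is the proof. The only earlier proof we know is that of [10], and ours is simpler in three ways.

1. **The game is analysed once.** Lemma 3 reduces the lower bound to a static task: find $F$-free graphs that share a bipartite subgraph and together contain the edges closing its two-edge paths. This replaces both strategies of [10]. There is no adaptive choice of fresh vertices, no vertex-by-vertex choice of clones, no passage to a subgraph of large minimum degree, and no weighting.

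2. **No new $C_4$-free graph is needed.** In [10], an incidence graph is combined with an auxiliary algebraic graph, and three kinds of 4-cycles are excluded in turn. We observe that the two sides of a suitable cut in the polarity graph can be slid in opposite directions without changing the edges of the cut. The resulting graphs are $C_4$-free because they are isomorphic to the polarity graph.

3. **The auxiliary results disappear.** One projection argument replaces the two lemmas on duplicated graphs. One random choice replaces the maximum cut and the Katona–Nemetz–Simonovits inequality. The only result quoted in the proof is Bertrand's postulate.

The complete proof occupies Sections 2 and 3. An appendix, not needed for Theorem 1, applies the same plan to the theorem of [10] on longer target cycles.

**Credit.** The idea of building a skeleton first and choosing an algebraic parameter afterwards is from [10]. Their $C_4$-free graphs are, after relabelling, subgraphs of the polarity graph of [3, 4]. Doubling one side of a bipartite graph of high girth goes back to [2, 8], and pendant leaves serve as potential twins in [1, 10]. The upper bound follows the argument of Füredi and Özkahya [5, Lemma 4]. Pairing strategies are standard.

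## 2. The strategy

Let $F$ be the forbidden cycle. A *round* is a move of Constructor followed by a move of Blocker. Once a strategy below is finished, Constructor makes arbitrary legal moves, which cannot lower her score.

**Observation 2 (pairing).** *Suppose it is Constructor's turn. Let $E_1,\dots,E_r$ be disjoint sets of free edges whose union with her graph is $F$-free. Then she can claim $\lfloor |E_j|/2\rfloor$ edges of every $E_j$ in a total of $\sum_j\lfloor |E_j|/2\rfloor$ rounds.*

*Proof.* Split each $E_j$ into pairs, discarding one edge if necessary. Call a pair *open* if she owns neither of its edges. If Blocker has just claimed an edge of an open pair, she claims the other edge. Otherwise she claims an edge of any open pair. After each of her moves, all open pairs are entirely free, so she gets exactly one edge of every pair. ∎

In a $C_4$-free graph the triangles are edge-disjoint. So if Constructor commits to one such graph in advance, Blocker can spoil every triangle. She therefore starts in the common part of several $F$-free graphs and chooses among them later.

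**Lemma 3.** *Let $X,Y,Z$ be disjoint vertex sets in $K_n$, and let $B$ be a $C_4$-free bipartite graph with parts $X$ and $Y\cup Z$. Call a pair $yz$, with $y\in Y$ and $z\in Z$, a chord if $y$ and $z$ have a common neighbour in $B$. Suppose that $G_1,\dots,G_q\subseteq K_n$ are $F$-free, that each contains $B$, and that every chord is an edge of some $G_i$. Then*
$$g(n,K_3,F)\ \ge\ \frac1{2q}\sum_{x\in X}(a_xb_x-a_x-b_x),$$
*where $a_x=\lfloor |N_B(x)\cap Y|/2\rfloor$ and $b_x=\lfloor |N_B(x)\cap Z|/2\rfloor$.*

*Proof.* By pairing inside $B$, Constructor joins every $x\in X$ to $a_x$ vertices of $Y$ and $b_x$ vertices of $Z$. This takes $\sum_x(a_x+b_x)$ rounds.

She now owns $\sum_x a_xb_x$ paths $yxz$. Their chords $yz$ are distinct because $B$ is $C_4$-free. Blocker has claimed one edge per round, so at least $D=\sum_x(a_xb_x-a_x-b_x)$ of these chords are free.

Some $G_i$ contains at least $D/q$ of these free chords. She claims them until none is left, and gets at least half. Her graph stays inside $G_i$, so every move is legal, and each chord completes a new triangle. ∎

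## 3. Proof of Theorem 1

### The lower bound for $k=2$

For large $n$, Bertrand's postulate gives an odd prime $p$ with $\sqrt n/2\le p\le\sqrt n$. Identify $\mathbb F_p^2$ with a set of vertices of $K_n$, and call each set $\{a\}\times\mathbb F_p$ a *column*.

The polarity graph $P$ joins distinct vertices $(a,b)$ and $(a',b')$ when
$$b+b'=aa'.$$
The neighbours of $(a,b)$ lie on the line $\{(u,au-b):u\in\mathbb F_p\}$. Distinct vertices give distinct lines, which share at most one point, so $P$ is $C_4$-free. Every vertex has exactly one neighbour in each column other than its own.

Put $d=\lfloor p/6\rfloor$. Let $X,Y,Z$ be disjoint sets, each a union of $2d$ columns, and let $B$ consist of the edges of $P$ between $X$ and $Y\cup Z$. Then $|X|=2dp$, and $a_x=b_x=d$ for all $x\in X$.

For $s\in\mathbb F_p$, let $G_s$ be the image of $P$ under the permutation
$$(a,b)\longmapsto\begin{cases}(a,b-s)&\text{if }(a,b)\in X,\\ (a,b+s)&\text{otherwise.}\end{cases}$$
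Being a copy of $P$, the graph $G_s$ is $C_4$-free. For a pair with exactly one end in $X$, the two shifts cancel in $b+b'$, so $G_s$ contains $B$. Vertices $(a,b)\in Y$ and $(a',b')\in Z$ are adjacent in $G_s$ when $2s=b+b'-aa'$, and such an $s$ exists because $p$ is odd.

Lemma 3, with $q=p$, gives
$$g(n,K_3,C_4)\ \ge\ \frac{2dp\,(d^2-2d)}{2p}\ =\ d^2(d-2)\ =\ \Omega(n^{3/2}).$$
This suffices, since an $n$-vertex $C_4$-free graph satisfies $\sum_v\binom{\deg v}{2}\le\binom n2$, and so $\mathrm{ex}(n,C_4)=O(n^{3/2})$ by convexity.

### The lower bound for $k\ge3$

Let $n\ge20$, and take a $\mathcal C_{\le2k}$-free graph on $n$ vertices with $\mathrm{ex}(n,\mathcal C_{\le2k})$ edges. Choose disjoint vertex sets $X$ and $Y_0$ of sizes $\lfloor n/20\rfloor$ and $\lfloor n/2\rfloor$ uniformly at random. A given edge joins $X$ to $Y_0$ with probability
$$\frac{2|X||Y_0|}{n(n-1)}\ \ge\ \frac{|X|}{n}\ \ge\ \frac1{40}.$$
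Fix a choice for which the bipartite graph $B_0$ between $X$ and $Y_0$ has at least $\mathrm{ex}(n,\mathcal C_{\le2k})/40$ edges.

Form $B$ from $B_0$ by attaching nine new leaves to every $x\in X$. Four of them, named $x_1,\dots,x_4$, go into $Z$. The other five go into $Y$, along with all of $Y_0$. The graph $B$ has $10|X|+|Y_0|\le n$ vertices. It is bipartite and $\mathcal C_{\le 2k}$-free, so it has no cycle of length at most $2k$. Also,
$$b_x=2,\qquad a_x=\Big\lfloor\frac{\deg_{B_0}(x)+5}{2}\Big\rfloor\ge\frac{\deg_{B_0}(x)}2+2 .$$

For $1\le i\le4$, form $G_i$ from $B$ by joining $x_i$ to all neighbours of $x$ in $Y$, for every $x\in X$. Call $\{x,x_i\}$ a *twin pair* of $G_i$. Every chord is an edge of some $G_i$.

Suppose that $G_i$ contains a cycle $C$ of length $2k\ge6$. The vertices $x_j$ with $j\ne i$ have degree one, so $C$ uses only $Y$ and twin pairs. Since $Y$ is independent, $C$ has at least three vertices outside $Y$, and hence meets at least two twin pairs. No edge joins different twin pairs. So some $y\in Y$ on $C$ has its two neighbours on $C$ in different pairs $\{x,x_i\}$ and $\{x',x'_i\}$.

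Collapse every twin pair to its vertex in $X$. The path $C-y$ becomes a walk from $x$ to $x'$ in $B-y$ of length at most $2k-2$. This walk contains a path from $x$ to $x'$, which together with $xyx'$ forms a cycle of length at most $2k$ in $B$. This is a contradiction, so $G_i$ is $C_{2k}$-free.

Lemma 3, with $q=4$, gives
$$g(n,K_3,C_{2k})\ \ge\ \frac18\sum_{x\in X}(a_x-2)\ \ge\ \frac{e(B_0)}{16}\ \ge\ \frac{\mathrm{ex}(n,\mathcal C_{\le2k})}{640}.$$

### The upper bound

Let $G$ be Constructor's final graph. It is $C_{2k}$-free, so no neighbourhood $N(v)$ contains a path on $2k-1$ vertices. In any nonempty subgraph of $G[N(v)]$, an end of a longest path therefore has degree less than $2k$. Deleting such vertices one at a time shows that $e(G[N(v)])\le 2k\deg(v)$. The number of triangles in $G$ is thus
$$\frac13\sum_v e(G[N(v)])\ \le\ \frac{4k}{3}\,e(G)\ \le\ 2k\cdot\mathrm{ex}(n,C_{2k}).$$
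This completes the proof of Theorem 1. ∎

## Appendix. Longer target cycles

The same plan (pair up stars, choose a host graph by averaging, then close) gives the lower bounds in [10, Theorem 1.6]. It needs neither supersaturation nor separate strategies for odd and even $t$.

**Theorem 4 (Wang and Yan).** *For fixed $t\ge5$, we have $g(n,C_t,C_4)=\Theta(n^{t/2})$. For fixed $k\ge3$ and $t\ge4$ with $t\ne2k$, we have $g(n,C_t,C_{2k})=\Theta(n^{\lfloor t/2\rfloor})$.*

*Proof.* As in [10], the upper bounds follow from [7, Theorem 1]; see also [6]. In the stated ranges, that theorem says that an $n$-vertex $C_4$-free graph has $O(n^{t/2})$ copies of $C_t$, and a $C_{2k}$-free one has $O(n^{\lfloor t/2\rfloor})$. For the lower bounds, let $n$ be large.

**Forbidding $C_4$.** Take $p$ as in Section 3 and put $d=\lfloor p/(2t)\rfloor$. Let $V_1,\dots,V_t\subseteq\mathbb F_p^2$ be disjoint sets, each a union of $2d$ columns. Give the pair $\{(a,b),(a',b')\}$ the label $b+b'-aa'$. Let $G_s$ consist of the pairs labelled $0$ between $V_i$ and $V_{i+1}$ for $i<t$, and the pairs labelled $s$ between $V_t$ and $V_1$.

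Since $t\ge5$, a 4-cycle in $G_s$ would have two opposite vertices $(a,b)\ne(a',b')$ in the same set $V_i$. A common neighbour $(u,v)$ is joined to both by the same label, so $b-b'=(a-a')u$. This determines $u$, hence the set $V_j$ containing $(u,v)$, hence the label, and hence $v$. So there is at most one common neighbour, and $G_s$ is $C_4$-free.

For $i<t$, each vertex of $V_i$ has $2d$ edges labelled $0$ to $V_{i+1}$. By pairing, Constructor claims $d$ of them at every such vertex, in at most $p^3$ rounds. She then owns $2pd^t$ paths $v_1\dots v_t$ with $v_i\in V_i$.

Weight each pair $v_1v_t$ by the number of these paths joining it. The weight is at most $d^{t-3}$, because $v_{t-2}$ and $v_t$ determine $v_{t-1}$. The free pairs thus have total weight at least $2pd^t-p^3d^{t-3}=\Omega(p^{t+1})$, and those in some $G_s$ have total weight $\Omega(p^t)$. By always claiming a heaviest free pair of this $G_s$, she gets at least half of that weight. This gives $\Omega(n^{t/2})$ copies of $C_t$.

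**Forbidding $C_{2k}$, $k\ge3$.** We use the partial blow-up of $C_t$ from [1, 7, 10]. Put $r=\lfloor t/2\rfloor$, $M=2r+1$ and $m=\lfloor n/(3M)\rfloor$. Fix $M$ vertex-disjoint stars with $2m$ leaves each. By pairing, Constructor claims $m$ edges of each in $Mm$ rounds. In her $i$th star, let $u_i$ be the centre, $u_i'$ one leaf, and $W_i$ the set of the other $m-1$ leaves.

For $i\ne j$, let $E_{ij}$ be the set of pairs between $W_i$ and $\{u_j,u_j'\}$. These $M(M-1)$ sets are disjoint, so on average each contains at most $m/(2r)$ of Blocker's edges. By averaging over renumberings of the stars, we may assume that he owns at most $m/2$ edges of $E_{12}\cup\dots\cup E_{r-1,r}\cup E_{r1}$.

Put $h_i=u_{i+1}$ for $i<r$. Put $h_r=u_1$ if $t$ is even, and $h_r=u_1'$ if $t$ is odd. Consider her graph together with all edges from $h_i$ to $W_i$, for $1\le i\le r$. Apart from pendant edges, this is a $t$-cycle in which $r$ pairwise nonadjacent vertices have been replaced by the sets $W_1,\dots,W_r$. A cycle through two vertices of the same $W_i$ has length $4$, and every other cycle has length $t$. So this graph is $C_{2k}$-free.

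For each $i\le r$, at least $m/2-1$ edges from $h_i$ to $W_i$ are free. By pairing, she claims at least $m/4-2$ of them for every $i$. She obtains at least $(m/4-2)^r=\Omega(n^r)$ copies of $C_t$. ∎
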